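# SHARP ORDER OF THE CHAOS THRESHOLD FOR COUPLED ANISOCHRONOUS OSCILLATORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two dissipatively coupled van der Pol–Duffing oscillators are studied for any excitation parameter $\lambda>0$ and large anisochronism $\beta$. We prove that chaos and the overlap of synchronization tongues both first appear at a coupling $\mu$ of exact order $\beta^{-1/2}$. Below this scale the motion is regular for every frequency mismatch $\delta\ge0$. Above it, and up to any fixed coupling smaller than $\lambda$, every tongue $p/q<1$ with $p,q$ odd contains a strip in which a locked regime, a drifting regime and a chaotic set coexist. The results hold for the original four-dimensional equations.

## 1. Introduction

A standard model for the mutual synchronization of oscillators with amplitude-dependent frequencies is

$$
\begin{aligned}
&\ddot x-(\lambda-x^2)\dot x+x+\beta x^3+\mu(\dot x-\dot y)=0,\\
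&\ddot y-(\lambda-y^2)\dot y+(1+\delta)y+\beta y^3+\mu(\dot y-\dot x)=0 .
\end{aligned}\tag{1}
$$

Here $\lambda>0$ controls self-excitation, $\delta\ge0$ is the frequency mismatch, $\mu$ is the coupling and $\beta$ measures anisochronism.

Such systems have been studied at three levels. The first is that of phase and abridged equations, which describe the main tongue for nearly harmonic oscillations [Aronson et al., 1990; Ivanchenko et al., 2004; Kuznetsov et al., 2009].

The second is averaging near resonances of strongly nonlinear oscillators. Kondrashov & Morozov [2010, 2011] derived averaged systems for two Duffing–van der Pol equations. For a three-dimensional model system of this kind, Morozov & Kondrashov [2009] found irregular attractors associated with saddle-focus loops. These are the closest analytical works.

The third level is that of Eqs. (1) themselves. Kuznetsov & Roman [2008] found numerically, for $\lambda=2.5$, that anisochronism makes the tongues widen and overlap, and that chaos appears inside them. Chaos has been proved in related settings: kicked limit cycles with strong shear [Wang & Young, 2003], coupled Brusselators [Drubi et al., 2007], and networks with a suitably chosen coupling matrix [Nijholt et al., 2023]. We know of no such proof for (1), and of no law for the coupling at which chaos begins.

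In this paper we prove both overlap and chaos for (1), and give upper and lower bounds of the same order for their onset. Chaos arises because the two oscillators restore their amplitudes at different rates. This produces a slow negative feedback on the resonant phase, which then slips in bursts whose lengths can be prescribed.

We use averaging [Sanders et al., 2007], a cone argument of the kind familiar from normal hyperbolicity [Fenichel, 1971], and stretching along paths [Kennedy & Yorke, 2001; Papini & Zanolin, 2004]. The idea that a varying number of pulses in a burst can generate a horseshoe occurs in Terman [1991], for a different system.

## 2. Structure of the parameter space and analysis of dynamics

### 2.1. The threshold

Let $0<\mu<\lambda$ and put $\sigma=\lambda-\mu$. The *amplitude* of an oscillator is the largest displacement on the conservative Duffing orbit through its current state. Call a solution *developed* if both amplitudes exceed $\sqrt\sigma$ for all large $t$. This excludes regimes in which one oscillator is almost at rest.

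Let $N_x(t)$ and $N_y(t)$ count the zeros of $x$ and $y$ in $[0,t]$. The *rotation number* is $w=\lim N_x/N_y$, when the limit exists. Tongues *overlap* at a parameter point if two developed solutions have different rotation numbers. The topological entropy $h_{\rm top}$ is the supremum of the entropies on compact forward-invariant sets.

**Theorem 1.** *For every $\lambda>0$ there are $c,\beta_0>0$ such that the following holds for $\beta\ge\beta_0$, $\mu\le c\beta^{-1/2}$ and all $\delta\ge0$. Every solution of (1) tends to the origin, to one of at most two periodic orbits, or to an invariant Lipschitz two-torus. All developed solutions tend to the torus and have the same rotation number. Moreover, $h_{\rm top}=0$.*

**Theorem 2.** *Fix $0<\mu_1<\lambda$ and coprime odd positive integers $p<q$. There are positive constants $k_*$, $\chi_1<\chi_2$, $c$, $C$ such that the following holds whenever*

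$$
C\beta^{-1/2}\le\mu\le\mu_1,\qquad 1+\delta=k_*\beta\sigma-\chi\,\mu^{1/2}(\beta\sigma)^{3/4},\qquad \chi_1\le\chi\le\chi_2 . \tag{2}
$$

*(a) There are two disjoint nonempty open trapping regions of developed solutions. In one, $w=p/q$. In the other, $\liminf N_x/N_y>p/q$. The tongues overlap.*

*(b) There is a set of at least $c(\mu\sqrt\beta)^{1/2}$ integers such that every infinite sequence of them is realized, by a developed solution, as the numbers of phase slips in successive bursts. Moreover,*
$$h_{\rm top}\ge c\ln(\mu\sqrt\beta)>0 .$$

A phase slip is an increase of the resonant phase difference by $2\pi$. Bursts are separated by the long pauses described in Lemma 5.

**Corollary.** *Fix $\lambda>0$. Let $\mu_{\rm ch}(\beta)$ and $\mu_{\rm ov}(\beta)$ be the infima of the couplings for which some $\delta\ge0$ gives positive entropy and overlap, respectively. For all large $\beta$,*
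$$c\beta^{-1/2}\le\mu_{\rm ch}(\beta),\ \mu_{\rm ov}(\beta)\le C\beta^{-1/2}.$$

In the proofs, $c$ and $C$ may change from line to line. They depend only on $\lambda$ and, from Sec. 2.4 on, on $\mu_1,p,q$.

### 2.2. The individual oscillator

The substitution $x=\sqrt\sigma X$, $y=\sqrt\sigma Y$, $\tau=\sqrt{\beta\sigma}\,t$ turns (1) into

$$
\begin{aligned}
X''+k_1X+X^3&=\varepsilon(1-X^2)X'+\nu Y',\\
Y''+k_2Y+Y^3&=\varepsilon(1-Y^2)Y'+\nu X',
\end{aligned}\tag{3}
$$

where
$$\varepsilon=\sqrt{\sigma/\beta},\qquad \nu=\mu/\sqrt{\beta\sigma},\qquad k_1=\varepsilon^2/\sigma^2,\qquad k_2=(1+\delta)k_1 .$$

Consider the conservative oscillator with potential $V=kX^2/2+X^4/4$, $k\ge0$. Let $\omega(E,k)$ be its frequency at energy $E$, and $\langle\cdot\rangle$ the time average. Put $f(E,k)=\langle(1-X^2)X'^2\rangle$.

**Lemma 1.** *The function $f(\cdot,k)$ has a unique positive zero $E^*(k)$. Let $\omega^*(k)$, $\gamma(k)$, $a(k)$ be the values of $\omega$, $-\partial_Ef$, $\partial_E\ln\omega$ there. Then $d\omega^*/dk>0$ and $\omega^*\to\infty$ as $k\to\infty$. For $k>0$,*
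$$\gamma(k)>\gamma(0)=\tfrac23,\qquad 0<a(k)\gamma(k)<a(0)\gamma(0).$$

*Proof.* Put $\Pi=2\pi/\omega$, $M_j=\langle X^j\rangle$ and $I_j=\oint X^jX'\,dX$. Then
$$\Pi f=I_0-I_2,\qquad \partial_EI_j=\Pi M_j,\qquad \partial_kI_j=-\Pi M_{j+2}/2 .$$
Averaging $(XX')'$ and $(X^3X')'$ and using conservation of energy gives
$$\langle X'^2\rangle=kM_2+M_4,\qquad E=kM_2+\tfrac34M_4,\qquad 5\langle X^2X'^2\rangle=4EM_2-kM_4 .$$
Hence at any zero of $f$,
$$\gamma=M_2-1=\frac23+\frac{k(M_4-M_2^2)}{3(kM_2+M_4)} . \tag{4}$$
So every zero has negative slope. Since $f>0$ for small $E$ and $f<0$ for large $E$, there is exactly one zero. There $M_2\ge5/3$, so the amplitude exceeds $1$. Also
$$dE^*/dk=(M_4-M_2)/(2\gamma)\ge M_2/2\ge5/6 .$$

For a nonnegative concave function $u$ on an interval, $((1+r)\langle u^r\rangle)^{1/r}$ is nonincreasing in $r>0$ [Berwald, 1947]. Since $X(\tau)$ is concave on its positive half-period, $M_4\le\frac95M_2^2$. Therefore $E^*(0)\le15/4$, and by (4),
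$$\gamma(k)/\gamma(0)\le1+2k/9\le E^*(k)/E^*(0). \tag{5}$$

With $V=E\sin^2v$ and $r=(k^2+4E\sin^2v)^{1/2}$,
$$\Pi=4\int_0^{\pi/2}\frac1r\sqrt{\frac{r+k}2}\,dv,\qquad \Pi M_2=4\int_0^{\pi/2}\Big(1-\frac kr\Big)\sqrt{\frac{r+k}2}\,dv .$$
Thus $\partial_E\Pi<0$ and $\partial_k\Pi=-\frac12\partial_E(\Pi M_2)<0$. Together with $\omega\ge\sqrt k$, this proves the claims about $\omega^*$.

By scaling, $4E\partial_E\Pi+2k\partial_k\Pi=-\Pi$. So $0<a\le1/(4E^*)$, with equality exactly when $k=0$. Combining this with (5) finishes the proof. ∎

### 2.3. Regular regimes: proof of Theorem 1

Under the hypotheses, $\vartheta=\varepsilon+\nu/\varepsilon^2$ is as small as we wish, and $k_j\ge\varepsilon^2/\lambda^2$. Write either oscillator in Liénard form, with $Y$ denoting its partner:
$$X'=Z+\varepsilon F(X)+\nu Y,\qquad Z'=-V_X,\qquad F=X-X^3/3 .$$
To obtain estimates uniform in $k$, put $\Lambda=\sqrt{1+k}$ and
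$$\mathcal E=\frac{Z^2/2+V}{\Lambda^2}=\frac{(Z/\Lambda)^2+X^2}{2}+\Lambda^{-2}\Big(\frac{X^4}4-\frac{X^2}2\Big).$$

*Large amplitudes.* Let $\mathcal L=\mathcal E-\varepsilon XZ/\Lambda^2$ and $v=\nu Y/\varepsilon$. Then $|\mathcal L-\mathcal E|\le C\varepsilon(1+\mathcal E)$, and Young's inequality gives
$$\mathcal L'=\frac{\varepsilon}{\Lambda^2}\big[V_X(2X-X^3/3+v)-Z^2-\varepsilon Z(F+v)\big]\le\varepsilon(C+Cv^2-\mathcal E).$$
Add these inequalities for the two oscillators. Since $X^2\le C(1+\mathcal E)$ and $\nu/\varepsilon$ is small, every solution eventually has $\mathcal E\le\mathcal E_+$ for both oscillators, with a fixed $\mathcal E_+$. From now on $|Y|\le C$.

*Small amplitudes.* Fix $\mathcal E_->0$ such that $\mathcal E\le2\mathcal E_-$ implies $|X|\le1/2$. The function $Q=\frac12Z^2+\frac12(Z+\varepsilon X)^2+2V$ satisfies
$$Q'=\varepsilon\big[(Z+\varepsilon X)^2+XV_X\big]+\big(2V_X+\varepsilon(Z+\varepsilon X)\big)\big(\nu Y-\varepsilon X^3/3\big).$$
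Treating $|X|\ge C\nu/\varepsilon$ and $|X|\le C\nu/\varepsilon$ separately gives $|2V_X\nu Y|\le\varepsilon XV_X/6+Ck\nu^2/\varepsilon$. For $|X|\le1/2$, Young's inequality and $\varepsilon^2\le\lambda^2k$ then yield
$$Q'\ge\tfrac\varepsilon2\big[(Z+\varepsilon X)^2+XV_X\big]-Ck\nu^2/\varepsilon\ge c\varepsilon Q-Ck\nu^2/\varepsilon .$$
So the oscillator either reaches $\mathcal E\ge2\mathcal E_-$ or stays forever in a set $\mathcal S=\{Q\le Ck\nu^2/\varepsilon^2\}$. On $\mathcal S$ we have $|X|\le C\vartheta\varepsilon$, and the amplitude is less than $1$.

*Intermediate amplitudes.* In the variables $(X,Z/\Lambda)$, the Hamiltonians $\mathcal E$ form a smooth compact family with parameter $\Lambda^{-2}\in[0,1]$. On $\mathcal E_-\le\mathcal E\le2\mathcal E_+$, apply two averaging steps in $\varepsilon/\Lambda$ to the uncoupled oscillator. This gives coordinates $r=\mathcal E+O(\varepsilon)$ and $\theta$ in which
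$$r'=\varepsilon f_1(r)+\varepsilon^2f_2(r)+O(\vartheta\varepsilon^2),\qquad \theta'=\Omega(r)+O(\varepsilon^2).$$
The remainder bounds also hold for first derivatives in $r,\theta,Y$. We have $\Omega\ge c$. Also $|d\Omega/dr|\le C$, because the unperturbed frequency is $\Lambda(1+O(\Lambda^{-2}))$ in $C^1$.

Here $f_1(r)=\Lambda^{-2}f(\Lambda^2r,k)$, which becomes $r-r^2/2$ at $\Lambda^{-2}=0$. By Lemma 1 and compactness, $df_1/dr\le-1/2$ on an annulus $\mathcal A$ of fixed width around the zero of $f_1$. Outside it, $|f_1|\ge c$. So the oscillator enters $\mathcal A$ and stays there.

Every solution therefore eventually stays in one of the four products of the sets $\mathcal S$ and $\mathcal A$.

*The invariant sets.* Take two solutions that lie in the same product for all $\tau\in\mathbb R$. Let $\Delta_r$ and $\Delta_\theta$ be the sums of the absolute differences of $r$ and of the lifted $\theta$, over the oscillators in $\mathcal A$. Let $\Delta_0$ be the corresponding sum over the oscillators in $\mathcal S$, in the norm $\sqrt{Q_0/k}$, where $Q_0$ is the quadratic part of $Q$.

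The linear part of the equations expands this norm at a rate at least $c\varepsilon$. In this norm the cubic terms have Lipschitz constant $O(\vartheta^2\varepsilon)$ on $\mathcal S$. Hence, almost everywhere,
$$
\begin{aligned}
\Delta_r'&\le-\varepsilon\Delta_r/3+C\vartheta\varepsilon^2(\Delta_\theta+\Delta_0),\\
|\Delta_\theta'|&\le C\Delta_r+C\varepsilon^2(\Delta_\theta+\Delta_0),\\
\Delta_0'&\ge c\varepsilon\Delta_0-C\varepsilon^2(\Delta_r+\Delta_\theta).
\end{aligned}
$$
Choose $c_1>0$ small, and then $\vartheta$ small. Wherever $u=\Delta_r-c_1\varepsilon(\Delta_\theta+\Delta_0)$ is positive, $u'\le-\varepsilon u/4$. This would make $\Delta_r$ unbounded in the past, so $u\le0$ always.

Given this, wherever $\Delta_0-\Delta_\theta$ is positive it grows exponentially. This would make $\Delta_0$ unbounded in the future. We conclude that $\Delta_r+\Delta_0\le C\Delta_\theta$.

Thus the maximal invariant set of each product is a Lipschitz graph over a set of phases. In $\mathcal S\times\mathcal S$ it is the origin. In a mixed product it is at most one periodic orbit, since $\theta'>0$. The forward images of $\mathcal A\times\mathcal A$ are nested and, by degree, project onto the whole phase torus. So there the graph is a torus, and all developed solutions tend to it.

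On the torus both phases increase, so the return map to $\theta_2=0$ is a circle homeomorphism. It has zero entropy and a single rotation number $w$. Then $\theta_1'-w\theta_2'$ has zero mean for every invariant measure on the torus. Hence $\theta_1/\theta_2\to w$ for all solutions tending to the torus. Each revolution contains two zeros, so $N_x/N_y\to w$.

All invariant probability measures are carried by the sets just found. The variational principle gives $h_{\rm top}=0$. ∎

### 2.4. Equations inside a tongue

Now assume (2), for the moment with any bounded $\chi$. Define $k_*>0$ by $p\,\omega^*(k_*)=q\,\omega^*(0)$, and put
$$\rho=\sqrt\nu,\qquad \eta=\varepsilon/\rho=\sigma^{3/4}(\mu\sqrt\beta)^{-1/2},\qquad s=\rho\tau=\sigma t/\eta .$$
Then $k_2=k_*-\rho\chi$ and $\rho/\eta=\nu/\varepsilon=\mu/\sigma\le C$. Taking the constant in (2) large makes $\eta$ as small as we wish.

**Lemma 2.** *Near the resonant torus there are coordinates $(\varphi,\psi,P,m)$, where $\varphi$ is the resonant phase difference and $\psi$ is a fast angle, such that on any fixed bounded set of $(P,m)$*
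$$
\begin{aligned}
d\varphi/ds&=P+O(\eta^2),\\
dP/ds&=-U_\varphi+\eta W+O(\eta^2),\qquad W=m-bP+G(\varphi,P,m),\\
dm/ds&=\eta\,[\Gamma(m_0-m)-\kappa P]+O(\eta^2),\qquad m_0=c_*\chi .
\end{aligned}\tag{6}
$$
*The constants $b,\Gamma,\kappa,c_*$ are positive. The potential $U(\varphi)$ is analytic, even and $2\pi$-periodic. Its only critical points are a nondegenerate maximum $U(0)=0$ and a nondegenerate minimum at $\pi$. These data depend only on $p,q$. The function $G$ is periodic and odd in $\varphi$, and uniformly bounded with its derivatives.*

The remainders in (6) depend on $\psi$ and are kept throughout. Only their size will be used.

*Proof.* Use the energies $E_j$ and angles $\theta_j$ of the conservative oscillators, chosen so that $X$ is even in $\theta_1$ and $Y$ is odd in $\theta_2$. If $g$ is the right-hand side of the first equation (3), then
$$E_1'=X'g,\qquad \theta_1'=\omega-\omega(\partial_EX)\,g ,$$
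and similarly for the second oscillator. Under $(\theta_1,\theta_2)\mapsto-(\theta_1,\theta_2)$, the $\nu$-terms are odd in the energy equations and even in the angle equations. The $\varepsilon$-terms in the angle equations have zero mean.

Complete $\varphi=q\theta_1-p\theta_2$ to a unimodular pair $(\varphi,\psi)$. Put $D(E)=q\,\omega(E_1,k_1)-p\,\omega(E_2,k_2)$. We work where $E_j=E^*(k_j)+\rho\xi_j$ with $\xi_j$ bounded. There $D=O(\rho)$, $|\psi'|\ge c$, and all perturbations are $O(\varepsilon)$.

Average over $\psi$ by a substitution $E\mapsto E-u$, where $u=O(\varepsilon)$ has zero $\psi$-mean. The error is $-D\,\partial_\varphi u+O(\varepsilon^2)$. Its first term again has zero mean, so a second step reduces it to $O(\varepsilon\rho^2)=O(\varepsilon^2)$. After one such step for $\varphi$,
$$E_j'=\varepsilon f(E_j,k_j)+\nu K(E,\varphi)+O(\varepsilon^2),\qquad \varphi'=D(E)+\nu S(E,\varphi)+O(\varepsilon\rho).$$
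Here $K$, the $\psi$-mean of $X'Y'$, is odd in $\varphi$, and $S$ is even.

Let $K_0,S_0$ be their values at $k_1=0$, $k_2=k_*$, $E_j=E^*(k_j)$. Put
$$\gamma_1=\gamma(0),\quad\gamma_2=\gamma(k_*),\quad A_1=q\omega^*(0)a(0),\quad A_2=q\omega^*(0)a(k_*),\quad A=A_1-A_2 .$$
By Lemma 1, $A>0$. Define $P=D/\rho+\rho S_0(\varphi)$ and $\zeta=\xi_1-\xi_2$. Then
$$P=\Delta+A_1\xi_1-A_2\xi_2+O(\rho),\qquad \Delta=p\chi\,\frac{d\omega^*}{dk}(k_*).$$
So $(P,\zeta)$ can replace $(\xi_1,\xi_2)$, and up to $O(\rho)$,
$$\xi_1=(P-\Delta-A_2\zeta)/A,\qquad \xi_2=(P-\Delta-A_1\zeta)/A .$$
Differentiation gives the first equation (6), together with
$$
\begin{aligned}
dP/ds&=AK_0(\varphi)+\eta G-\eta(A_1\gamma_1\xi_1-A_2\gamma_2\xi_2)+O(\eta^2),\\
d\zeta/ds&=-\eta(\gamma_1\xi_1-\gamma_2\xi_2)+O(\eta^2).
\end{aligned}
$$
The term $\eta G$ collects $\rho P\,dS_0/d\varphi$ and the first-order Taylor terms of $(\partial_{E_1}D+\partial_{E_2}D)K$ in the energies and parameters. All of these are $O(\rho)$ and odd in $\varphi$.

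Setting $m=b\Delta-A_1A_2(\gamma_2-\gamma_1)\zeta/A$ gives (6), with $U_\varphi=-AK_0$, $m_0=(b+\kappa/\Gamma)\Delta$ and
$$b=\frac{A_1\gamma_1-A_2\gamma_2}{A},\qquad \Gamma=\frac{A_1\gamma_2-A_2\gamma_1}{A},\qquad \kappa=\frac{A_1A_2(\gamma_2-\gamma_1)^2}{A^2}. \tag{7}$$
All three are positive by Lemma 1.

It remains to describe $U$. The conservative oscillations are Jacobi functions $\operatorname{cn}$ with squared modulus at most $1/2$. By the classical Fourier series of $\operatorname{cn}$, only odd harmonics $N$ occur, with amplitudes proportional to $1/\cosh(Nv)$ for some $v\ge\pi/2$. Averaging pairs the harmonic $jq$ of $X'$ with the harmonic $jp$ of $Y'$. Since $p,q$ are odd and $p+q\ge4$,
$$K_0=\sum_{j\ \rm odd}c_j\sin j\varphi,\qquad c_1\ne0,\qquad |c_j/c_1|\le4j^2e^{-2\pi(j-1)} .$$
Hence $\sum_{j\ge3}j|c_j|<|c_1|$, so $K_0/\sin\varphi$ never vanishes. Shifting $\varphi$ by $\pi$ if necessary, which preserves all parities, puts the maximum of $U$ at $0$. ∎

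We use the notation
$$h=\tfrac12P^2+U,\qquad P_h(\varphi)=\sqrt{2h-2U(\varphi)},\qquad B(h)=\frac1{2\pi}\int_0^{2\pi}P_h\,d\varphi ,$$
$$n=m-bB(0),\qquad d=m_0-bB(0).$$
Then $dh/ds=\eta PW+O(\eta^2)$. Since $G$ is odd and $P_h$ is even, for $h\ge0$
$$\frac1{2\pi}\int_0^{2\pi}W(\varphi,P_h,m)\,d\varphi=m-bB(h)=n+O(h^{3/4}). \tag{8}$$
The last estimate follows from $B(h)-B(0)=O(h\ln(1/h))$ as $h\to0$.

We choose $[\chi_1,\chi_2]$ to correspond to $d_0/2\le d\le d_0$. The small constant $d_0$ is fixed in Sec. 2.7, and $\eta$ is taken small afterwards.

### 2.5. Overlap of tongues: proof of Theorem 2(a)

Put $\tilde\varphi=\varphi-\pi$, $\tilde m=m-m_0$ and
$$\mathcal L=h-U(\pi)+\frac{\tilde m^2}{2\kappa}+\eta\Big[\frac b2\tilde\varphi P-m_0\tilde\varphi-\int_\pi^\varphi G(v,0,m)\,dv\Big].$$
Since $G$ vanishes at $\varphi=\pi$, Eqs. (6) give
$$\frac{d\mathcal L}{ds}=-\eta\Big[\frac b2P^2+\frac b2\tilde\varphi\,U_\varphi+\frac\Gamma\kappa\tilde m^2+O(|\tilde\varphi|P^2)\Big]+O(\eta^2).$$
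The bracket is positive definite near $\tilde\varphi=P=\tilde m=0$. So for small $\eta$, a fixed small sublevel set of $\mathcal L$ near this point is trapping. There $\varphi$ stays bounded, and $w=p/q$.

In the region $h>0$, $P>0$, one averaging step over $\varphi$ and (8) give
$$dh/ds=\eta\,\Omega(h)\,(m-bB(h))+O(\eta^2),\qquad dm/ds=\eta\,[\Gamma(m_0-m)-\kappa\Omega(h)]+O(\eta^2).$$
Here $\Omega=(dB/dh)^{-1}$ increases from $\Omega(0+)=0$. Because $d>0$, the leading terms have an equilibrium with $h>0$. After division by $\eta$, its Jacobian has trace $-b-\Gamma<0$ and determinant $b\Gamma+\kappa\Omega\,d\Omega/dh>0$.

A small ellipse around this equilibrium is therefore trapping for small $\eta$. In it $d\varphi/ds$ has a positive lower bound, so $\liminf N_x/N_y>p/q$. By the ergodic theorem some solutions in it have a rotation number, which proves overlap.

In both regions $E_j$ stays close to $E^*(k_j)$, so the solutions are developed. ∎

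### 2.6. The Poincaré map near the separatrix

On the section $\Sigma=\{\varphi\equiv-\pi/2,\ P>0\}$ define
$$H=h+\eta\int_{-\pi/2}^0W(\varphi,P_0(\varphi),m)\,d\varphi .$$
This is the predicted energy at the next saddle. Let $\Sigma_0\subset\Sigma$ be given by $|n|<1$ and $|H|<\frac12\min(1,|U(\pi/2)|)$.

For $z\in\Sigma_0$, let $T(z)\le\infty$ be the first exit time from the zone $|\varphi|\le\pi/2$. Let $\mathcal D$ be the set of points that exit through $\varphi=\pi/2$. We shall see that they go on to $\varphi=3\pi/2$. This passage is one *turn*, and defines $\Phi:\mathcal D\to\Sigma$. Hats denote values at $\Phi(z)$.

In the zone, $\ell=\operatorname{sign}\varphi\,\sqrt{-2U}$ is smooth and $\ell_\varphi\ge\alpha>0$. Put
$$L=\alpha^{-1}\ln(1/\eta),\qquad H_*=\eta^{5/4}.$$

**Lemma 3.** *For small $\eta$, uniformly in $0<d\le1$:*

*(i) $\mathcal D$ is open, and $\Phi$ and $T$ are continuous on it. If points of $\mathcal D$ tend to a point of $\Sigma_0\setminus\mathcal D$, then $T\to\infty$.*

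*(ii) If $H\ge H_*$, then $z\in\mathcal D$, $T<2L$, $T\le C\ln(1/H)$, and*
$$
\begin{aligned}
\hat H&=H+2\pi\eta\,\big(n+O(H^{3/4})\big)+O(\eta^{3/2}),\\
\hat n&=n-2\pi\kappa\eta+O\big(\eta(d+|n|)\ln(1/H)\big)+O(\eta^{3/2}).
\end{aligned}
$$

*(iii) If $z\in\mathcal D$, then $H>-H_*$ and $\hat n=d+(n-d)e^{-\eta\Gamma T}+O(\eta)$. If also $T\ge2L$, then $\hat H=2\pi\eta\hat n+O(\eta^{3/2})$.*

*Proof.* In the zone, $u_\pm=P\pm\ell$ and $\tilde n=n+\eta\kappa\varphi$ satisfy
$$du_\pm/ds=\pm\ell_\varphi u_\pm+O(\eta),\qquad d\tilde n/ds=\eta\Gamma(d-\tilde n)+O(\eta^2). \tag{9}$$
Thus $u_-$ and $\tilde n$, and with them $P$ and $m$, stay in a fixed bounded set where (6) is valid. Integrating $u_-$ and $\tilde n$ forward and $u_+$ backward gives, for $0\le s\le T$,
$$|\varphi|+|P|\le C\big(e^{-\alpha s}+e^{-\alpha(T-s)}+\eta\big),\qquad n(s)=d+(n(0)-d)e^{-\eta\Gamma s}+O(\eta). \tag{10}$$

For $L\le s\le T-L$ we therefore have $\varphi,P=O(\eta)$ and $h=O(\eta^2)$. On time intervals of length $O(L)$ we have $\int|P|\,ds=O(1)$. Hence $h(s)=h(0)+O(\eta)$ throughout. In particular, exits are transversal, and a solution leaving through $\pi/2$ reaches $3\pi/2$ in bounded time. The sets of points exiting through either side are open, and (i) follows.

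Next suppose that $h(0)\ge-C\eta$, and that $P\ge-C\eta$ on a part $[s_1,s_2]$ of the turn of length $O(L)$. Put $h_+=\max(h(0),0)$. On this part $P=P_{h_+}(\varphi)+O(\sqrt\eta)$, and $m$ changes by $O(\eta L)$. Consequently
$$h(s_2)-h(s_1)=\eta\int_{\varphi(s_1)}^{\varphi(s_2)}W\big(\varphi,P_{h_+}(\varphi),m(s_1)\big)\,d\varphi+O(\eta^{3/2}). \tag{11}$$
We have $P_{h_+}-P_0\le\sqrt{2h_+}$ and $h_+\le|H|+C\eta$. So if $s_1=0$ and $\varphi(s_2)=O(\sqrt\eta)$, then
$$|h(s_2)-H|\le|H|/2+C\eta^{3/2}. \tag{12}$$

Let $H\ge H_*$. At a first zero of $P$ in $[0,\min(T,2L)]$ we would have $-C\eta\le h=U(\varphi)\le0$. Then $\varphi=O(\sqrt\eta)$, contradicting (12). If $T\ge2L$, then $h(L)=O(\eta^2)$ also contradicts (12). So $T<2L$ and $z\in\mathcal D$.

This gives $T\le C\ln(1/H)$ when $H\le\sqrt\eta$. For larger $H$, use $H/2\le h(T/2)\le C(e^{-\alpha T}+\eta^2)$. The formula for $\hat H$ follows from (11) and (8). The formula for $\hat n$ follows by integrating the last equation (6). This proves (ii).

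Now let $z\in\mathcal D$. Since $u_-(0)>0$ and $u_+(T)>0$, Eqs. (9) give $P\ge-C\eta$ throughout. The solution crosses $\varphi=0$, where $h\ge0$, so $h(0)\ge-C\eta$. Apply (12) at this crossing if $T<2L$, and at $s=L$ otherwise. This gives $H\ge-C\eta^{3/2}>-H_*$. The formula for $\hat n$ follows from (10).

If $T\ge2L$, then $h_+=O(\eta)$. Applying (11) from time $T-L$ to the end of the turn gives
$$\hat h=\eta\int_0^{3\pi/2}W(\varphi,P_0,\hat m)\,d\varphi+O(\eta^{3/2}).$$
The integral in the definition of $\hat H$ completes the period, and (8) finishes the proof. ∎

### 2.7. Bursts and chaos: proof of Theorem 2(b)

Let
$$\mathcal R=\{z\in\Sigma:\ d/4\le n\le3d/4,\ \ \eta d\le H\le6\eta d\}.$$
For $z_0\in\mathcal R$ write $z_i=\Phi^i(z_0)$, with values $H_i,n_i$. Put $r_i=2\pi\kappa\eta i$. Let $J$ be the first index with $H_J<H_*$.

In the next two lemmas the constants do not depend on $d$. We take $d_0$ small, and then $\eta$ small in terms of $d_0$.

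**Lemma 4.** *The index $J$ is finite, $z_0,\dots,z_J\in\Sigma_0$, and $r_J=2n_0+O(d^{3/2})$. The first $J$ turns take time at most $C/\eta$. If $i\le J$ and $H_i\le H_*$, then $-d\le n_i\le-d/8$. If moreover $i<J$, then $H_{i+1}<-H_*$.*

*Proof.* Let $N$ be the first index at which one of the conditions
$$H_*\le H_i\le d^2/\kappa,\qquad r_i\le2d,\qquad |n_i-n_0+r_i|\le d^{3/2}$$
fails. By Lemma 3(ii), for $i<N$,
$$H_{i+1}-H_i=2\pi\eta\big(n_0-r_i+O(d^{3/2})\big). \tag{13}$$
Summing, for $i\le N$,
$$\kappa H_i=r_i(n_0-r_i/2)+O(d^{5/2}). \tag{14}$$
Hence $H_N<d^2/\kappa$. Since $H_{N-1}>0$, also $r_N\le2n_0+O(d^{3/2})<2d$.

Equations (13) and (14) give lower bounds in three ranges:

- If $r_i\le n_0/2$, then $H_i\ge\eta d+i\eta d/2$.
- If $n_0/2\le r_i\le3n_0/2$, then $H_i\ge cd^2$.
- If $r_i\ge3n_0/2$ and $i<N$, then $H_{i+1}\le H_i-\eta d/2$. So $H_i\ge H_*+(N-1-i)\eta d/2$.

As $N\le Cd/\eta$, these bounds imply
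$$\sum_{i<N}\ln(1/H_i)\le C\eta^{-1}d\ln(1/d).$$
By Lemma 3(ii), this bounds the total time and gives
$$|n_N-n_0+r_N|\le Cd^2\ln(1/d)+C\sqrt\eta<d^{3/2}.$$
So the condition that fails is $H_N\ge H_*$, and $N=J$.

If $i\le J$ and $H_i\le H_*$, the first two ranges are excluded, and $H_i=O(\eta)$ by (13). Then (14) gives $r_i=2n_0+O(d^{3/2})$, so $n_i=-n_0+O(d^{3/2})$. If also $i<J$, then $H_{i+1}\le H_*-\eta d/2<-H_*$. ∎

Call a continuous path in $\mathcal R$ a *crossing* if it joins the faces $n=3d/4$ and $n=d/4$. Let $\mathcal J$ be the set of integers $j$ with $2d/3\le r_j\le4d/3$.

**Lemma 5.** *For each $j\in\mathcal J$, every crossing has a subpath that $\Phi^{j+1}$ maps to a crossing. On this subpath the first $j$ turns have $T<2L$. The last turn contains a long pause, $c/\eta\le T\le C/\eta$.*

*Proof.* Parametrize the crossing by $v\in[0,1]$, with $n_0(0)=3d/4$ and $n_0(1)=d/4$. Let $\mathcal O$ be the set of $v$ such that $H_i(v)>H_*$ for all $i<j$ and $z_j(v)\in\mathcal D$. This set is open.

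By Lemma 4, $r_J$ is close to $3d/2$ at $v=0$ and to $d/2$ at $v=1$. Hence $0\in\mathcal O$, $H_j(0)>H_*$ and $1\notin\mathcal O$. Let $v_*$ be the first point outside $\mathcal O$.

By Lemma 3, continuity and induction on $i$, at $v_*$ we have $H_i\ge H_*$ for $i<j$, and $H_j\ge-H_*$. An equality $H_i=H_*$ with $i<j$ is impossible, since Lemma 4 would give $H_{i+1}<-H_*$. Therefore $z_j(v_*)\in\Sigma_0\setminus\mathcal D$. It follows that $H_j(v_*)<H_*$, and that $T(z_j(v))\to\infty$ as $v\uparrow v_*$.

Let $v_1<v_*$ be the last point with $H_j=H_*$. On $[v_1,v_*)$, Lemmas 4 and 3(iii) give
$$-d\le n_j\le-d/8,\qquad n_{j+1}=d-(d-n_j)e^{-\eta\Gamma T(z_j)}+O(\eta).$$
At $v_1$ we have $T<2L$, so $n_{j+1}<0$. Near $v_*$ we have $n_{j+1}>3d/4$. So on some closed subinterval, $n_{j+1}$ runs from $d/4$ to $3d/4$ and stays between these values.

On that subinterval $1/9\le e^{-\eta\Gamma T}\le3/4$, which gives the bounds on the pause. In particular $T\ge2L$, so
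$$H_{j+1}=2\pi\eta n_{j+1}+O(\eta^{3/2})\in[\eta d,6\eta d].$$
The image is therefore a crossing. ∎

From now on $d_0$ is fixed, so $|\mathcal J|\ge c/\eta\ge c(\mu\sqrt\beta)^{1/2}$. Take any sequence $j_1,j_2,\ldots$ in $\mathcal J$. Repeated use of Lemma 5 gives nested compact subpaths of a fixed crossing. A common point yields a solution with bursts of $j_1+1,j_2+1,\ldots$ slips, separated by long pauses. All these solutions stay in a compact set on which (6) holds, and they are developed. Each burst with its pause lasts at most $C/\eta$ in $s$, hence at most $C$ in $t$.

Suppose two sequences differ within their first $M$ terms. Lift both phases so that they start at $-\pi/2$. At some saddle $\varphi=2\pi i$, one solution makes a long pause and the other does not. By (10), the first stays within $O(\eta)$ of this saddle for a time at least $c/\eta-2L>2L$. The second spends less than $2L$ within $\pi/2$ of it.

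By continuity, the lifted phases differ by exactly $1$ at some time $t\le CM$. So there are $|\mathcal J|^M$ solutions that are pairwise separated during $[0,CM]$, by a distance independent of $M$. Hence
$$h_{\rm top}\ge C^{-1}\ln|\mathcal J|\ge c\ln(\mu\sqrt\beta).$$
This proves Theorem 2. The Corollary follows from Theorem 1 and from Theorem 2 with $p/q=1/3$. ∎

## 3. Conclusions

For strongly anisochronous oscillators, the onset of complex dynamics in (1) is governed by the product $\mu\sqrt\beta$. When it is small, one torus attracts all developed oscillations for every mismatch $\delta\ge0$. When it is large, each odd tongue $p/q<1$ contains a strip of overlap and chaos, whose width in $\delta$ is of order $\mu^{1/2}\beta^{3/4}$. The feedback that produces the bursts is the coefficient $\kappa$ in (7), which is proportional to the squared difference of the two amplitude relaxation rates.

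The constants have not been computed, so the theorems do not cover the particular values of $\beta$ in the charts of Kuznetsov & Roman [2008]. The locked and drifting regimes attract open sets of initial conditions, but we have not shown that the chaotic set does. Period doubling and the tongues with $p$ or $q$ even are not treated.
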